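\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\en}{\mathsf e}
\newcommand{\os}{\mathsf o}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\uX}{\underline X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title[Euler alignment at endpoint regularity]{The fractional Euler alignment system in endpoint critical Besov spaces, with large density variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

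\begin{document}

\begin{abstract}
For all $d\ge1$ and $\alpha\in(0,2)$, we solve the fractional Euler alignment system uniquely for data in the scaling invariant class $\dot B^0_{\infty,1}\times\dot B^{1-\alpha}_{\infty,1}$, away from vacuum. Local existence requires no smallness. Global existence requires a small velocity, while the variations of the density may be arbitrarily large. All critical and higher Besov norms are propagated. The summability index $1$ is optimal. With any larger index, small velocities may blow up in finite time and, if $d\ge2$, small perturbations of the density may reach size one in arbitrarily short time.
\end{abstract}

\maketitle

{\it MS Classifications:} 35Q31, 35R11, 35B44, 35B65, 76N10.

\section{Introduction}

Agents that keep adjusting their velocities to those of their neighbours tend to move as one body. Cucker and Smale \cite{CS} modelled this by
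\[
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\ne i}K(x_i-x_j)(v_j-v_i).
\]
When $N$ is large and each position carries a single velocity, one formally obtains the following equations for a density $\rho$ and a velocity $u$ on $\R^d$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+\div(\rho u)=0,\\
&(\rho u)_t+\div(\rho u\otimes u)=\rho L_\rho u,\qquad
L_\rho u(x):=\int\bigl(u(y)-u(x)\bigr)K(x-y)\rho(y)\,dy.
\end{aligned}\right.
\end{equation}
We take $K(z)=|z|^{-d-\alpha}$ with $0<\alpha<2$. The system is then invariant under
\begin{equation}\label{scal}
(\rho,u)(t,x)\leadsto(\rho,\lambda^{\alpha-1}u)(\lambda^\alpha t,\lambda x).
\end{equation}

In dimension one, smooth periodic data without vacuum generate global solutions, by the work of Do, Kiselev, Ryzhik and Tan \cite{DKRT} and of Shvydkoy and Tadmor \cite{ST}. Rougher solutions were studied by Leslie \cite{Le}. The underlying conservation law survives for unidirectional flows, which are now known to be globally regular for every $\alpha$ \cite{LS,LMTX,TX}.

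For general flows in dimension $d\ge2$ the theory is perturbative (see the recent account in \cite{TX}), and two results are closest to ours. Shvydkoy \cite{Sh} treats very smooth periodic data whose velocity oscillation is small in terms of the $C^3$ norms of both unknowns. Danchin, Mucha, Peszek and Wr\'oblewski \cite[Theorem 1.1]{DMPW} work in $\R^d$ with $1<\alpha<2$. They obtain global solutions if $(\rho_0-1,u_0)$ is small in the critical space $\dot B^1_{d,1}\times\dot B^{2-\alpha}_{d,1}$ and has one more derivative in that space. Their local result also needs $\rho_0-1$ to be small, and they ask whether the extra derivative can be avoided. For the system with pressure, small data in $L^2$-based critical spaces were handled in \cite{BMTX} when $1<\alpha<2$ and $d\ge2$.

We remove the extra derivative, the smallness of the density and the restriction on $\alpha$, and we reach the Lebesgue exponent $p=\infty$. For $M\ge1$, put
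\[
\cA_M:=\bigl\{\rho:\ M^{-1}\le\rho\le M,\ \|\rho\|_{\dot B^0_{\infty,1}}\le M\bigr\},\qquad
U:=\begin{cases}\rho u&\text{if }\alpha\ge1,\\ u&\text{if }\alpha<1.\end{cases}
\]
The seminorm in $\cA_M$ ignores constants. When $\alpha>1$, the datum is the distribution $\rho_0u_0$. A \emph{solution} on $[0,T]$ is a distributional solution of the Cauchy problem with
\[
\rho\in L^\infty((0,T)\times\R^d),\qquad u\in L^2(0,T;L^\infty),\qquad\nabla u\in L^1(0,T;L^\infty).
\]

\begin{theo}\label{main}
Let $d\ge1$, $\alpha\in(0,2)$, $\rho_0\in\cA_M$ and $U_0\in\dot B^{1-\alpha}_{\infty,1}$. If $\alpha<1$, assume that $u_0$ is bounded.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item System \eqref{sys} has a unique maximal solution, on an interval $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_\infty\,dt=\infty$.
\item There are $\varepsilon,C>0$, depending only on $d,\alpha,M$, with the following property. If $\|U_0\|_{\dot B^{1-\alpha}_{\infty,1}}\le\varepsilon$, then $T^*=\infty$, $\rho(t)\in\cA_C$ for all $t$, and
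\[
\sup_{t\ge0}\|U(t)\|_{\dot B^{1-\alpha}_{\infty,1}}+\int_0^\infty\|u\|_{\dot B^1_{\infty,1}}dt\le C\|U_0\|_{\dot B^{1-\alpha}_{\infty,1}},\qquad
\lim_{t\to\infty}\|U(t)\|_{\dot B^{1-\alpha}_{\infty,1}}=0.
\]
\item Let $1\le p\le\infty$ and $s\ge d/p$. Assume that $\|\rho_0\|_{\dot B^s_{p,1}}+\|U_0\|_{\dot B^{s+1-\alpha}_{p,1}}<\infty$, which is automatic for $(p,s)=(\infty,0)$. Then
\[
\rho\in\cC_b(I;\dot B^s_{p,1}),\qquad U\in\cC_b(I;\dot B^{s+1-\alpha}_{p,1}),\qquad u\in L^1(I;\dot B^{s+1}_{p,1})
\]
for $I=[0,T]$ with $T<T^*$, and for $I=\R_+$ in case (ii).
\end{enumerate}
\end{theo}

No decay at infinity is assumed. In particular, periodic data are covered once the mean velocity is subtracted. Our second result shows that neither summability index can be raised.

\begin{theo}\label{sharp}
Let $\alpha\in(0,2)$, $q>1$ and $\varepsilon>0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
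\item For every $d\ge1$ there are data as in Theorem \ref{main}, with $\rho_0\equiv1$ and $u_0$ compactly supported, such that $\|u_0\|_{\dot B^{d/p+1-\alpha}_{p,q}}\le\varepsilon$ for all $p\in[1,\infty]$ and $T^*\le\varepsilon$.
\item For $d\ge2$ there are $c>0$ and $u_*\in C_c^\infty$, depending only on $d,\alpha$, with the following property. For some $\nu\in(0,\varepsilon]$ and some smooth $\rho_0\in\bigcup_M\cA_M$ with
\[
\|\rho_0-1\|_\infty+\|\rho_0-1\|_{\dot B^{d/p}_{p,q}}\le\varepsilon\quad\text{for all }p\in[1,\infty],
\]
the solution issued from $(\rho_0,\nu u_*)$ satisfies either $T^*\le\nu$ or $\rho(\nu,0)\le1-c$.
\end{enumerate}
\end{theo}

By (ii), Theorem \ref{main}(ii) is false for $d\ge2$ if its constants may depend only on $\inf\rho_0$ and $\sup\rho_0$. This contrasts with pressureless flows of constant viscosity, where bounded densities can be handled \cite{DMT,WWX}. The velocities in (i) are not smooth, and we do not decide whether large smooth data are global when $d\ge2$.

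In the spaces of \cite{DMPW} we obtain the following statement, which contains their Theorem 1.1 and answers their question.

\begin{coro}\label{coro}
Let $\alpha\in(1,2)$, $\rho_0-1\in\dot B^1_{d,1}$, $\inf\rho_0>0$ and $u_0\in\dot B^{2-\alpha}_{d,1}$. Then \eqref{sys} has a unique solution on some interval $I=[0,T]$, and
\[
\rho-1\in\cC_b(I;\dot B^1_{d,1}),\qquad u\in\cC_b(I;\dot B^{2-\alpha}_{d,1})\cap L^1(I;\dot B^2_{d,1}).
\]
One may take $I=\R_+$ if $\|\rho_0u_0\|_{\dot B^{1-\alpha}_{\infty,1}}$, or a fortiori $\|u_0\|_{\dot B^{2-\alpha}_{d,1}}$, is small in terms of $\inf\rho_0$ and $\|\rho_0-1\|_{\dot B^1_{d,1}}$. If also $(\nabla\rho_0,\nabla u_0)\in\dot B^1_{d,1}\times\dot B^{2-\alpha}_{d,1}$, then $(\nabla\rho,\nabla u)$ lies in the same spaces as $(\rho-1,u)$.
\end{coro}

As in \cite{DM,Da} for the Navier--Stokes equations, we use a fixed point in Lagrangian coordinates (see also \cite{CCT} for the Lagrangian form of alignment models). The main new ingredient is a global in time $L^1$ maximal regularity estimate for $L_\rho$ with large $\rho$. Its proof combines a Caccioppoli inequality with freezing of the coefficient at every scale, in the spirit of Campanato's method and of \cite{AL}.

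Section \ref{prel} sets up the function spaces. Section \ref{res} contains the Lagrangian formulation and the plan of the proof, which is carried out in Section \ref{prof}. Two auxiliary lemmas and Corollary \ref{coro} are proved in the appendix.

\section{Preliminaries}\label{prel}

We write $B_R=B(0,R)$, $\la x\ra=1+|x|$, and $[f]_\gamma$ for the H\"older seminorm. In double integrals, $\delta f$ is the difference of the values of $f$ at the two variables. Vector fields are treated componentwise. Unless otherwise stated, implicit constants depend on $d,\alpha,M$ and on the fixed kernels in use. We fix
\[
\theta:=1-\tfrac\alpha2,\qquad 0<\beta<\tfrac12\min(\tfrac\alpha2,\theta)\ \text{ with }\beta<1-\alpha\text{ if }\alpha<1,\qquad s_0:=\tfrac\alpha2-\beta .
\]
Thus $(\alpha-1)_+<s_0<\alpha/2$. We also fix an even $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$, and put $\phi_j=2^{jd}\phi(2^j\cdot)$. Finally, $(\chi_n)$ is a smooth partition of unity made of translates, indexed by a lattice, with $\chi_n$ supported in $B(n,1/4)$.

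\subsection*{Fractional Laplacian}
Let $\Lambda:=-L_1$, a positive multiple of $(-\Delta)^{\alpha/2}$. For smooth functions, $L_\rho u=u\Lambda\rho-\Lambda(\rho u)$. More generally, for a symmetric kernel with $|\cK|+|x-y||\nabla\cK|\lesssim K(x-y)$, we set
\begin{equation}\label{form}
\la\rho L^{\cK}_\rho v,\psi\ra:=-\frac12\lim_{R\to\infty}\iint_{B_R\times B_R}\delta v\,\delta\psi\,\cK(x,y)\rho(x)\rho(y)\,dx\,dy .
\end{equation}
The integral converges absolutely if $v\in W^{1,\infty}$ and $\psi$ is Lipschitz with compact support. This defines the force in \eqref{sys}.

Let $V$ be the space of functions modulo constants for which the first of the quantities
\[
\en(v):=\sup_z\Bigl(\iint_{B(z,1)^2}|\delta v|^2K(x-y)\,dx\,dy\Bigr)^{1/2},\qquad
\os(v):=\sup_z\inf_c\|v-c\|_{L^2(B(z,1))}
\]
is finite. We have $\os(v)\lesssim\en(v)\lesssim\|\nabla v\|_\infty$. If $v$ has mean zero on $B_1$, chains of unit balls and the embedding $H^{\alpha/2}\subset B^{\alpha/2}_{2,\infty}$ give
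\begin{equation}\label{chain}
\|v\|_{L^2(B(z,1))}\lesssim\la z\ra\os(v),\qquad\|v(\cdot+\tau)-v\|_{L^2(B(z,1))}\lesssim(|\tau|^{\alpha/2}+|\tau|)\en(v).
\end{equation}
Separating increments shorter and longer than $1$, we deduce
\begin{equation}\label{dil}
\en\bigl(\lambda^{-1}v(\lambda\cdot)\bigr)\lesssim\en(v)\quad\text{uniformly in }\lambda\ge1/2.
\end{equation}
For $v\in V$, the limit \eqref{form} exists whenever $\int\rho\psi=0$, since this cancellation gains one power of decay in the kernel. Hence $L^\cK_\rho v$ is defined modulo constants.

Suppose that $\cK=\Omega(x-y)$, where $\Omega$ is even, homogeneous of degree $-d-\alpha$ and smooth off the origin. We split $\Omega=\Omega_0+\Omega_1$, where $\Omega_0$ is $\Omega$ times a radial cutoff equal to $1$ on $B_2$ and supported in $B_3$. Modulo constants,
\begin{equation}\label{far}
L_\rho^{\Omega_1}v=l_\rho-v\,(\Omega_1*\rho),\qquad\nabla l_\rho=\nabla\Omega_1*(\rho v).
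\end{equation}
By \eqref{chain}, this operator is bounded for both $\os$ and $\en$.

\subsection*{Besov spaces}
We use the homogeneous blocks $\Delta_j$ and cutoffs $S_j$ of \cite[Chapter 2]{BCD}, the seminorms $\|f\|_{\dot B^s_{p,q}}=\|2^{js}\|\Delta_jf\|_p\|_{\ell^q}$, and $\tD:=\sum_{|k|\le2}\Delta_k$. For the density, and for positive regularity, membership in a Besov space refers to the seminorm only. For $\rho u\in\dot B^{1-\alpha}_{\infty,1}$ with $\alpha\ge1$, we also impose the usual condition $\|\phi_j*(\rho u)\|_\infty\to0$ as $j\to-\infty$.

Let $Z$ be the Banach space of functions modulo constants such that
\[
\|v\|_Z:=\sum_j\|\Delta_j\nabla v\|_\infty<\infty\quad\text{and}\quad\nabla v=\sum_j\Delta_j\nabla v.
\]
For bounded $v$ one has $\|v\|_Z\simeq\int_0^\infty\omega_2(v,r)r^{-2}dr$, where $\omega_2(v,r)=\sup_{|\tau|\le r}\|v(\cdot+\tau)+v(\cdot-\tau)-2v\|_\infty$ \cite[Theorem 2.37]{BCD}. If $X$ and $X^{-1}$ are $\lambda$-Lipschitz, the definition gives
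\begin{equation}\label{comp}
\omega_2(v\circ X,r)\le\omega_2(v,\lambda r)+\|\nabla v\|_\infty\omega_2(X,r),\qquad\omega_2(X^{-1},r)\le\lambda\,\omega_2(X,\lambda r).
\end{equation}

Densities will be compared in a weak local norm:
\[
\|g\|_*:=\|g\|_1+\sup_\tau\frac{\|g(\cdot+\tau)-g\|_1}{|\tau|^\beta},\qquad
|\sigma|_x:=\sup\Bigl\{\Bigl|\int\sigma g\Bigr|:\operatorname{supp}g\subset B(x,1),\ \|g\|_*\le1\Bigr\}.
\]
Put $c_j(f):=\sum_k2^{-\beta|j-k|}\|\Delta_kf\|_\infty$, so that $\sum_jc_j(f)\lesssim\|f\|_{\dot B^0_{\infty,1}}$. Mollifying $g$ at scale $2^{-k}$ and integrating by parts, we find
\begin{equation}\label{weak}
|\Delta_k\rho|_x\lesssim2^{-\beta k}\sup_{B(x,2)}\bigl(|\Delta_k\rho|+2^k|\nabla(-\Delta)^{-1}\Delta_k\rho|\bigr),\qquad k\ge0.
\end{equation}
Together with $[\Delta_k\rho]_\beta\lesssim2^{\beta k}\|\Delta_k\rho\|_\infty$ for $k<0$, this shows that the constant $\bar\rho=\phi*\rho(x)$ satisfies
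\begin{equation}\label{const}
|\rho-\bar\rho|_y\lesssim\la y-x\ra^\beta c_0(\rho).
\end{equation}

The velocity will be measured in a Besov space built on the measure $\rho\,dx$, as in \cite{HS}. Let $M^{-1}\le\rho\le M$. By a \emph{velocity} $f$ we mean a distribution, denoted by $\rho f$, modulo constant multiples of $\rho$. A \emph{$j$-atom} is a smooth $\psi$ supported in a ball of radius $2^{-j}$, with $|\nabla\psi|\le2^{j(d+1)}$ and $\int\rho\psi=0$. Set
\[
y_j(f):=\sup_{j\text{-atoms}}|\la\rho f,\psi\ra|,\qquad\|f\|_Y:=\sum_j2^{j(1-\alpha)}y_j(f),\qquad|f|_Y:=\sup_j2^{j(1-\alpha)}y_j(f).
\]
The norm $\|\cdot\|_Y$ defines a Banach space $Y=Y_\rho$. We also use Favre averages and the associated blocks
\[
F_jf:=\frac{\phi_j*(\rho f)}{\phi_j*\rho},\qquad z^h_\rho(f):=h*(\rho f)-(h*\rho)F_0f .
\]
Here $h$ is smooth with $|h|+|\nabla h|\lesssim\la x\ra^{-2d-5}$. Note that $z_\rho^h$ annihilates constants.

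\begin{lem}[Basic properties of $Y$]\label{basic}\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $y_j\simeq y_{j+1}$, $\|z_\rho^h(f)\|_\infty\lesssim y_0(f)$, and $\|F_{j+1}f-F_jf\|_\infty+2^{-j}\|\nabla F_jf\|_\infty\lesssim y_j(f)$.
\item $[f]_\theta^2\lesssim|f|_Y\|\nabla f\|_\infty$. If $\alpha\ge1$, then $\osc f\lesssim\|f\|_Y+[f]_\theta$.
\item $|\la\rho f,\psi\ra|\lesssim|f|_Y\|\psi\|_{H^{s_0}}$ if $\psi$ is supported in a unit ball and $\int\rho\psi=0$. In particular, atoms may be taken merely Lipschitz.
\item If $\alpha<1$, then $Y\subset\dot C^{1-\alpha}$, and $\|f\|_Y\simeq\|f\|_{\dot B^{1-\alpha}_{\infty,1}}$ for bounded $f$. If $\alpha\ge1$, $\rho\in\cA_M$ and $\|\phi_j*(\rho f)\|_\infty\to0$ as $j\to-\infty$, then $\|f\|_Y\simeq\|\rho f\|_{\dot B^{1-\alpha}_{\infty,1}}$.
\end{enumerate}
\end{lem}

To work \emph{at level $j$} means to apply \eqref{scal} with $\lambda=2^{-j}$. This preserves $\cA_M$ and the norms of $Y$ and $L^1_tZ$.

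\section{Lagrangian system and restatement of the main result}\label{res}

Call $(\rho_0,u_0)$ \emph{admissible} if $\rho_0$ lies in some $\cA_M$, $u_0\in Y_{\rho_0}$, and $u_0$ is bounded when $\alpha<1$. By Lemma \ref{basic}(d), the data of Theorem \ref{main} are admissible.

Let $(\rho,u)$ be a solution with such data and let $X=\mathrm{id}+\xi$ be its flow. Then $X(t)$ is bi-Lipschitz and carries $\rho_0\,da$ to $\rho(t)\,dx$. Test \eqref{sys} with a function of time multiplied by $\psi\circ X(t)^{-1}$. Mollification justifies this, since the test function is Lipschitz in $x$, its time derivative is in $L^2_tL^\infty$, and $\rho_0u_0\in H^{-s_0}_{\rm loc}$. We find that $v=u\circ X$ satisfies
\begin{equation}\label{lag}
v(t)=u_0+\int_0^tA_\xi v\,dt',\qquad\xi(t)=\int_0^tv\,dt',\qquad A_\xi:=L_{\rho_0}^{K(\delta X)}.
\end{equation}
The first identity is understood after multiplication by $\rho_0$, against compactly supported Lipschitz functions. It defines the velocity at every time. Conversely, suppose that $v\in L^2_tL^\infty$, $\nabla v\in L^1_tL^\infty$, \eqref{lag} holds and $X$ is uniformly bi-Lipschitz. Testing with $\Psi(t,X(t,a))$ then gives a solution of \eqref{sys}.

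Composition with $X$ maps atoms to bounded sums of atoms, so $y_j(u(t))\simeq y_j(v(t))$. Also $y_j(A_\xi v)\lesssim2^{j(\alpha-1)}\|\nabla v\|_\infty$ by \eqref{form}. Hence, with constants depending also on $\|\nabla u\|_{L^1_tL^\infty}$,
\begin{equation}\label{crude}
\|u(t)\|_{Y_{\rho(t)}}\simeq\|v(t)\|_{Y_{\rho_0}},\qquad|u(t)|_Y\lesssim|u_0|_Y+\int_0^t\|\nabla u\|_\infty\,dt'.
\end{equation}

\begin{theo}\label{mainL}
Admissible data generate a unique maximal solution. It satisfies $v\in L^1(0,T;Z)$ and $v_t\in L^1(0,T;Y)$ for $T<T^*$, and the continuation criterion of Theorem \ref{main}(i). If $\|u_0\|_Y\le\varepsilon(d,\alpha,M)$, then $T^*=\infty$ and $\|v\|_{L^1(\R_+;Z)}+\|v_t\|_{L^1(\R_+;Y)}\lesssim\|u_0\|_Y$.
\end{theo}

The local oscillations of a function in $\dot B^0_{\infty,1}$ need not be summable over dyadic scales, so the density cannot be frozen in the uniform norm. The next lemma allows us to freeze it in the weak norm.

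\begin{lem}\label{freeze}
Let $(2M)^{-1}\le\rho,\rho'\le2M$ and $\fd(x):=\int\la x-y\ra^{-d-\alpha}|\rho-\rho'|_y\,dy$. For $\gamma\in[\beta,1]$ we have, pointwise,
\[
|z^h_\rho(v)-z^h_{\rho'}(v)|\lesssim\min(\en(v),[v]_\gamma)\,\fd,\qquad
|z^h_\rho(L^\Omega_\rho v)-z^h_{\rho'}(L^\Omega_{\rho'}v)|\lesssim\en(v)\,\fd .
\]
The constant depends on $\Omega$ only through its $C^2$ norm on the unit sphere.
\end{lem}

The proof is divided as follows.
\begin{enumerate}
\item We prove Lemma \ref{freeze}.
\item We show that $A_\xi:Z\to Y$ is Lipschitz in $\xi\in Z$.
\item We establish maximal regularity for $L_{\rho_0}$.
\item We solve \eqref{lag} by contraction.
\item We propagate Besov regularity along an arbitrary solution.
\item We deduce uniqueness and complete Theorems \ref{mainL} and \ref{main}.
\item We prove a comparison principle for unidirectional flows.
\item We construct the barriers that give Theorem \ref{sharp}.
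\end{enumerate}

\section{Proof of the main result}\label{prof}

\subsection*{Step 1: Proof of Lemma \ref{freeze}}
We argue at the origin and take $v$ with mean zero on $B_1$. The partition of unity gives
\begin{equation}\label{cut}
\Bigl|\int(\rho-\rho')g\Bigr|\lesssim\fd(0)\,\sup_n\la n\ra^{d+\alpha}\|\chi_ng\|_*.
\end{equation}
Now $z_\rho^h(f)(0)=I_1-I_2I_3/I_4$, where $I_1,\dots,I_4$ are the values at $0$ of $h*(\rho f)$, $h*\rho$, $\phi*(\rho f)$ and $\phi*\rho\simeq1$. For $f=v$, applying \eqref{cut} and \eqref{chain} to each of them gives the first inequality.

For the second one, consider first $f=L_\rho^{\Omega_0}v$. Then $I_1$ and $I_3$ have the form $\iint G\rho(x)\rho(y)$, with the symmetric kernel $G=-\frac12\delta v\,\delta\psi\,\Omega_0(x-y)$ and $\psi=h(-\cdot)$ or $\phi$. They are $O(\en(v))$. Replacing $\rho$ by $\rho'$ changes them by $\int(\rho-\rho')g$, where $g(x)=\int G(x,y)(\rho+\rho')(y)\,dy$.

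For $|\tau|\le1$, we integrate $|G(x+\tau,y)-G(x,y)|$ over $x\in B(n,1)$ and all $y$, omitting the factor $\la n\ra^{-2d-5}$ supplied by $\psi$. By Cauchy--Schwarz, the region $|x-y|\le2|\tau|$ contributes $O(|\tau|^\theta\en(v))$. For $2|\tau|<|x-y|\le4$, the integrand is bounded by a multiple of
\[
|v(x+\tau)-v(x)|\,|x-y|^{1-d-\alpha}+|\tau|\,|\delta v|\,|x-y|^{-d-\alpha},
\]
which contributes $O\bigl((|\tau|^{\alpha/2-s_0}+|\tau|^\theta)\en(v)\bigr)$. Thus $\|\chi_ng\|_*\lesssim\la n\ra^{-2d-5}\en(v)$, and \eqref{cut} applies.

For the far part, the first inequality and \eqref{far} control $(z_\rho^h-z^h_{\rho'})(L_\rho^{\Omega_1}v)$. It remains to bound $z^h_{\rho'}(L^{\Omega_1}_{\rho-\rho'}v)$. By \eqref{cut} centred at $x$,
\[
|\Omega_1*(\rho-\rho')(x)|\lesssim\fd(x),\qquad|\nabla l_{\rho-\rho'}(x)|\lesssim\la x\ra\en(v)\fd(x).
\]
Since $\fd(x)\lesssim\la x\ra^{d+\alpha}\fd(0)$, formula \eqref{far} and the decay of $h$ finish the proof.\qed

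\medskip
We shall make two choices of $\rho'$. The first is the constant $\bar\rho=\phi*\rho(x)$, for which $\fd(x)\lesssim c_0(\rho)$ by \eqref{const}.

For the second, fix a real Schwartz function $\pi$ with $\widehat\pi=1$ near $0$, $\operatorname{supp}\widehat\pi\subset B_{1/8}$ and $\|\pi\|_1\le1+1/(2M^2)$. One may take $\pi_0+\pi_1-\pi_0*\pi_1$, where $\pi_0\ge0$ has integral one and small spectrum, and $\pi_1$ is the kernel of $S_k$ with $k$ very negative. For $N\ge0$, let $\rho^\flat:=2^{-Nd}\pi(2^{-N}\cdot)*\rho$. Then $(2M)^{-1}\le\rho^\flat\le2M$ and
\[
\eta:=\|\nabla\rho^\flat\|_\infty+\|\Lambda\rho^\flat\|_\infty\lesssim\min\bigl(c_0(\rho),2^{-\beta N}\bigr).
\]
We omit the superscript $h$ when $h$ is the kernel of $\Delta_0$. Since $\Delta_0\rho^\flat=0$,
\[
z^\flat:=z_{\rho^\flat}(v)=\Delta_0(\rho^\flat v),\qquad z_{\rho^\flat}(L_{\rho^\flat}v)=\Delta_0\bigl(\rho^\flat v\Lambda\rho^\flat-\rho^\flat\Lambda(\rho^\flat v)\bigr),
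\]
where $v$ may be replaced by $\tD v$. Let $\|\cdot\|$ be the $L^\infty$ norm, or one of the norms
\begin{equation}\label{norm}
\|f\|:=\inf\{\|f_1\|_p+n\|f_2\|_\infty:\ f=f_1+f_2\},\qquad n\ge1.
\end{equation}
The elementary bound $\|[\Delta_0,\rho^\flat]f\|\lesssim\eta\|f\|$ gives, uniformly in $n$,
\begin{equation}\label{flat}
\|z^\flat-\rho^\flat\Delta_0v\|+\|z_{\rho^\flat}(L_{\rho^\flat}v)+\rho^\flat\Lambda z^\flat\|\lesssim\eta\|\tD v\|.
\end{equation}

\subsection*{Step 2: The nonlinear operator}
In Steps 2--4, $\rho=\rho_0\in\cA_M$.

\begin{prop}\label{nonlin}
If $\|\xi\|_Z,\|\xi'\|_Z\le1/2$, then
\[
\|A_\xi v\|_Y\lesssim\|v\|_Z,\qquad\|(A_\xi-A_{\xi'})v\|_Y\lesssim\|\xi-\xi'\|_Z\|v\|_Z.
\]
\end{prop}

\begin{proof}
Differentiating along the segment from $\xi'$ to $\xi$, we see that it suffices to bound $L_\rho^\cK$ for $\cK=\Theta(\delta\Phi)$. Here $\Phi=(\mathrm{id}+\xi,\xi^*)$ with $\|\xi^*\|_Z\le1$, and $\Theta(x,w)$ is $K(x)$ or $w\cdot\nabla K(x)$. We claim that
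\begin{equation}\label{claim}
y_0(L_\rho^\cK v)\lesssim\bigl(c_*+c_0(\rho)\bigr)\|\nabla v\|_\infty+c_0(\nabla v),\qquad c_*:=c_0(\nabla\xi)+c_0(\nabla\xi^*).
\end{equation}
Rescaling and summing over the levels then gives the result.

Let $\psi$ be a $0$-atom, supported in $B_1$ after a translation. Put $J=\nabla S_0\Phi(0)$, $\Psi(a)=\Phi(a)-Ja$ and $\Omega=\Theta(J\cdot)$. The kernel $\Omega$ is even and homogeneous of degree $-d-\alpha$. Summing over dyadic blocks gives
\[
|\Psi(a)-\Psi(b)|\lesssim c_*\bigl(|a-b|^{1-\beta}+|a-b|^{1+\beta}\bigr),\qquad a\in B_3.
\]
Both $\delta\Phi$ and $J(a-b)$ lie in the convex set $\{|x-(a-b)|\le|a-b|/2,\ |w|\le|a-b|\}$, on which $|\nabla^k\Theta|\lesssim|a-b|^{-d-\alpha-k}$. Therefore $\cK':=\cK-\Omega(a-b)$ satisfies
\begin{align*}
|\cK'(a,b)|&\lesssim c_*K(a-b)\bigl(|a-b|^{-\beta}+|a-b|^\beta\bigr),&&a\in B_3,\\
|\cK'(a,b)-\cK'(0,b)|&\lesssim c_*|b|^{-d-\alpha-1+\beta},&&a\in B_1,\ |b|\ge3.
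\end{align*}
In \eqref{form}, we estimate the region $B_3\times B_3$ directly. For $|b|\ge3$, we use $\int\rho\psi=0$ to subtract the value of $\delta v\,\cK'$ at $a=0$. As $\beta<\min(\alpha,2-\alpha)$, we get $|\la\rho L_\rho^{\cK'}v,\psi\ra|\lesssim c_*\|\nabla v\|_\infty$.

Next, Lemma \ref{freeze} with $h=\psi(-\cdot)$ and $\rho'=\bar\rho$ gives
\[
\la\rho L_\rho^\Omega v,\psi\ra=\bar\rho^2\la L_1^\Omega v,\psi_0\ra+O\bigl(c_0(\rho)\|\nabla v\|_\infty\bigr),\qquad\psi_0:=\psi-\Bigl(\int\psi\Bigr)\phi.
\]
Finally, $|\la L^\Omega_1\Delta_kv,\psi_0\ra|\lesssim2^{-\beta|k|}\|\Delta_k\nabla v\|_\infty$. For $k\ge0$, this follows from $|\delta\Delta_kv|\lesssim2^{-\beta k}\min(|a-b|^{1-\beta},1)\|\Delta_k\nabla v\|_\infty$. For $k<0$, it follows from $\int\psi_0=0$ and $\|\nabla L^\Omega_1\Delta_kv\|_\infty\lesssim2^{k\alpha}\|\Delta_k\nabla v\|_\infty$. This proves \eqref{claim}.
\end{proof}

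\subsection*{Step 3: Maximal regularity}
We need the following estimate, which is proved in the appendix.

\begin{lem}\label{damp}
Let $I=[t_0,t_1]$, $\int_I\|\nabla b\|_\infty dt\lesssim1$ and $(2M)^{-1}\le\varrho(t,x)\le2M$. Let $z$ be bounded and Lipschitz in $x$, with $z_t\in L^1(I;L^\infty)$, and let $z^\flat=\tD z^\flat$. Then
\[
\sup_I\|\tD z\|+\int_I\|\tD z\|\,dt\lesssim\|\tD z(t_0)\|+\int_I\mathcal R\,dt,
\]
where $\mathcal R:=\|z_t+b\cdot\nabla z+\varrho\Lambda z^\flat\|+\|z-z^\flat\|+\|\nabla\varrho\|_\infty\|z^\flat\|+\|\nabla b\|_\infty\|z\|$.
\end{lem}

\begin{prop}\label{maxreg}
Let $\rho\in\cA_M$, $T\le\infty$, $f\in Y$ and $g\in L^1(0,T;Y)$. The problem $v_t=L_\rho v+g$, $v(0)=f$ has a unique solution $v\in L^1(0,T;Z)$, and
\[
\|v\|_{L^1(0,T;Z)}+\|v_t\|_{L^1(0,T;Y)}\le C(d,\alpha,M)\bigl(\|f\|_Y+\|g\|_{L^1(0,T;Y)}\bigr).
\]
\end{prop}

\begin{proof}
\emph{The resolvent.} For $0\le s\le\alpha/2$, let $\|f\|_{-s}$ be the supremum of $|\la\rho f,\psi\ra|$ over the $\psi$ supported in a unit ball with $\int\rho\psi=0$ and $\|\psi\|_{H^s}\le1$. Let $V'$ be the Banach space of velocities defined by $s=\alpha/2$. By Cauchy--Schwarz and \eqref{far}, $L_\rho:V\to V'$ is bounded.

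Suppose that $v\in V$ is complex valued and $\lambda v-L_\rho v=f$, with $|\arg\lambda|\le3\pi/4$. Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, normalize $v$ by $\int\rho\chi^2v=0$, and test with $\chi^2\bar v$. The far part of the kernel contributes $O(\os(v)^2)$. In the near part we use
\[
\delta v\,\delta(\chi^2\bar v)=\tfrac12\bigl(\chi^2(x)+\chi^2(y)\bigr)|\delta v|^2+\tfrac12\delta v\bigl(\bar v(x)+\bar v(y)\bigr)\delta(\chi^2).
\]
The last term contributes $O(\en(v)\os(v))$. In our sector, $|\lambda A+D|\gtrsim|\lambda|A+D$ for $A,D\ge0$. Taking the supremum over translations and interpolating the $H^s$ norm of $\chi^2v$, we obtain
\[
|\lambda|\os(v)^2+\en(v)^2\lesssim\en(v)\os(v)+\|f\|_{-s}\,\os(v)^{1-2s/\alpha}\en(v)^{2s/\alpha}.
\]
For $|\lambda|\ge\lambda_0(d,\alpha,M)$, it follows that
\begin{equation}\label{resol}
\en(v)\lesssim|\lambda|^{s/\alpha-1/2}\|f\|_{-s},\qquad|\lambda|\,\|v\|_{V'}\lesssim\|f\|_{V'}.
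\end{equation}

Such a $v$ exists for each $f\in V'$. Indeed, normalize $F_0f(0)=0$. Since $F_0f$ grows at most linearly, $f_R=\chi(\cdot/R)f$ is bounded in $V'$ as $R\to\infty$. Moreover $\rho f_R\in H^{-\alpha/2}$, so the Lax--Milgram lemma gives solutions $v_R\in H^{\alpha/2}$. By \eqref{resol}, a subsequence converges weakly in $H^{\alpha/2}_{\rm loc}$ modulo constants. The tails in \eqref{far} are uniformly small by \eqref{chain}, so the limit solves the equation.

\emph{The semigroup.} Thus $L_\rho$ is sectorial in $V'$, with the possibly non-dense domain $V$. We use the following standard facts on such operators \cite[Chapters 2 and 4]{Lu}. The contour integral $P_t=\frac1{2\pi i}\int e^{t\lambda}(\lambda-L_\rho)^{-1}d\lambda$ defines a semigroup, analytic for $t>0$, with $P_tf-f=L_\rho\int_0^tP_{t'}f\,dt'$. The problem $w'=L_\rho w$, $w(0)=0$ has only the zero solution in $\cC(V)\cap\cC^1(V')$. Applied to $w=\int_0^tv$, this gives uniqueness in $L^1(0,T;V)$. In particular, the semigroups built at different levels coincide. By \eqref{resol},
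\begin{equation}\label{smooth}
\en(P_tf)\lesssim t^{-1/2-s/\alpha}\|f\|_{-s},\qquad0<t\le1.
\end{equation}

Let $v=P_tf$ with $f\in Y$, and let $T<\infty$. Denote by $E_j$ the quantity $\int_0^T\en(v)\,dt$ computed at level $j$. Use \eqref{smooth} with $s=s_0$ and Lemma \ref{basic}(c) for $t\le1$. For $t>1$, use it with $s=0$ and $v(t)=P_1v(t-1)$. This shows that $E_0$ is finite and
\[
E_0\lesssim\|f\|_Y+\int_0^T\os(v)\,dt.
\]
By \eqref{chain}, $\os(v)\lesssim\|\nabla S_mv\|_\infty+2^{-m\alpha/2}\en(v)$ for $m\ge0$. Fixing $m=m(d,\alpha,M)$ large and rescaling, we get
\begin{equation}\label{Ej}
E_j\lesssim\|f\|_Y+\int_0^T\|\nabla S_{j+m}v\|_\infty\,dt.
\end{equation}
Also, $E_k\lesssim E_j$ for $k\le j+1$, by \eqref{dil}.

\emph{One frequency block.} Let $z=z_\rho(v)$, so that $z_t=z_\rho(L_\rho v)$. Apply Lemma \ref{damp} in $L^\infty$, with $b=0$, $\varrho=\rho^\flat$ and $N=0$. By \eqref{weak}, $\fd\lesssim c_0(\rho)$ for $\rho'=\rho^\flat$. Lemma \ref{freeze} and \eqref{flat} then give
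\[
\mathcal R\lesssim c_0(\rho)\en(v),\qquad\|\Delta_0v\|_\infty\lesssim\|\tD z\|_\infty+c_0(\rho)\en(v).
\]
At level $j$, the conclusion reads
\begin{equation}\label{aj}
\int_0^T\|\Delta_j\nabla v\|_\infty\,dt\lesssim2^{j(1-\alpha)}y_j(f)+c_j(\rho)E_j.
\end{equation}

\emph{Summation.} We first check that $v$ has no affine part. Lemma \ref{freeze}, with $\rho'=\bar\rho$ and $h$ the kernel of $\nabla S_0$, gives $\|\nabla S_0v\|_\infty\lesssim y_0(v)+c_0(\rho)\en(v)$. The equation gives $y_0(v(t))\lesssim\|f\|_Y+E_0$. Hence, for $t>0$,
\[
\|\nabla S_jv(t)\|_\infty\lesssim2^{j\alpha}(\|f\|_Y+E_0)+c_j(\rho)\en(v(t))\longrightarrow0\quad\text{as }j\to-\infty.
\]
We may therefore insert \eqref{aj} into \eqref{Ej}. Since $E_{k+m}\lesssim E_k$,
\[
E_j\le C\|f\|_Y+C\sum_{k<j}c_{k+m}(\rho)E_k.
\]
The right-hand side tends to $C\|f\|_Y$ as $j\to-\infty$. It grows by a factor at most $1+Cc_{j+m}(\rho)$ from $j$ to $j+1$. As $\sum_jc_j(\rho)\lesssim M$, we conclude that $\sup_jE_j\lesssim\|f\|_Y$. Summing \eqref{aj} gives $\|v\|_{L^1(0,T;Z)}\lesssim\|f\|_Y$, uniformly in $T$. The source term is handled by Duhamel's formula and Fubini's theorem, and $v_t$ by Proposition \ref{nonlin}.
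\end{proof}

\subsection*{Step 4: The proof of existence}
By Propositions \ref{nonlin} and \ref{maxreg}, there is $\varepsilon_1=\varepsilon_1(d,\alpha,M)\le1/2$ such that
\[
v\longmapsto P_tu_0+\int_0^tP_{t-t'}(A_\xi-A_0)v(t')\,dt',\qquad\xi(t)=\int_0^tv\,dt',
\]
is a contraction of the ball of radius $\varepsilon_1$ in $L^1(0,T;Z)$, provided $\|P_tu_0\|_{L^1(0,T;Z)}\le\varepsilon_1/2$. This holds for small $T$, and for $T=\infty$ if $\|u_0\|_Y$ is small. The fixed point solves \eqref{lag} modulo constants, obeys the estimate of Theorem \ref{mainL}, and has $\|\nabla\xi\|_\infty\le1/2$.

We claim that $\osc v$ is locally square integrable in time. For $\alpha\ge1$, this is Lemma \ref{basic}(b). For $\alpha<1$ and $0<\epsilon\le1$, set
\[
N_\epsilon(v):=\sup_{a,\tilde a}\frac{|v(a)-v(\tilde a)|}{1+\epsilon|a-\tilde a|},
\]
which is finite on $Y$. Split the integral defining $A_\xi v(a)-A_\xi v(\tilde a)$ at $|b-a|=2\max(1,|a-\tilde a|)$. Estimate the two terms separately inside, and use the gradient bound on the kernel outside. This gives $N_\epsilon(A_\xi v)\lesssim\|\nabla v\|_\infty+N_\epsilon(v)$, uniformly in $\epsilon$. Gronwall's lemma and the limit $\epsilon\to0$ prove the claim.

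Now \eqref{form} converges absolutely for every test function. We fix the additive constant in $v(t)$ by imposing \eqref{lag} against $\phi$. Then $v\in L^2_{\rm loc}L^\infty$ and \eqref{lag} holds for all test functions. This yields a solution of \eqref{sys}.

\subsection*{Step 5: Propagation of regularity}
Let $(\rho,u)$ be any solution on $[0,T]$ with admissible data. In this step, constants may also depend on $|u_0|_Y$ and $\|\nabla u\|_{L^1(0,T;L^\infty)}$, but not otherwise on $T$. The density is bounded above and below. By \eqref{crude} and Lemma \ref{basic}(b),
\[
G:=\|\nabla u\|_\infty+[u]_\theta^2\quad\text{satisfies}\quad\int_0^TG\,dt\lesssim1,
\]
and this integral is scaling invariant. Let $z=z_\rho(u)$ and $w=\tD z$, and let $w_j$ be the function $w$ computed at level $j$.

\begin{prop}\label{pers}
For $1\le p\le\infty$ and $s\ge d/p$, put $\mathsf n_j(t):=2^{js}\|\Delta_j\rho(t)\|_p+2^{j(s-d/p)}\|w_j(2^{j\alpha}t)\|_p$. Then
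\[
\sum_j\Bigl(\sup_{[0,T]}\mathsf n_j+2^{j(s+1)}\|\Delta_ju\|_{L^1_TL^p}+2^{j(s+\theta)}\|\Delta_ju\|_{L^2_TL^p}\Bigr)\lesssim_s\sum_j\mathsf n_j(0).
\]
\end{prop}

\begin{proof}
We use the norm \eqref{norm}, for which all quantities are finite a priori. Let $b=F_0u$ and $D=\partial_t+b\cdot\nabla$. Then $\|\nabla b\|_\infty\lesssim\min(G,G^{1/2})$. Let $h$ be the kernel of $\Delta_0$, and put
\[
Q_h(x):=-\int\nabla h(x-y)\cdot\bigl(u(y)-b(x)\bigr)\,\bigl(u(y)-b(x)\bigr)\rho(y)\,dy.
\]
From \eqref{sys} we get $Dz=h*(\rho L_\rho u)+Q_h-(h*\rho)Db$. The same identity with $\phi$ in place of $h$ has zero left-hand side, and so determines $Db$. Hence
\begin{equation}\label{Dz}
Dz=z_\rho(L_\rho u)+Q_h-\frac{Q_\phi\,\Delta_0\rho}{\phi*\rho},\qquad D\Delta_0\rho=-\sum_iz_\rho^{\partial_ih}(u_i).
\end{equation}
Take $\rho'=\rho^\flat$ in Lemma \ref{freeze} and set $r:=\|\fd\|+\|\Delta_0\rho\|$.

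Since $|u(y)-b(x)|\lesssim[u]_\theta\la x-y\ra$, we have $|Q_\phi|\lesssim G$. By \eqref{cut}, replacing $\rho$ by $\rho^\flat$ in $Q_h$ costs $O(G\fd)$. Replacing next $u$ by $S_{-5}u$ costs $O(G^{1/2}\|u-S_{-5}u\|)$ in norm. The remaining integral vanishes by spectral localization. Together with Lemma \ref{freeze} and \eqref{flat}, this gives the following bounds, where $\mathcal R$ is as in Lemma \ref{damp} with $\varrho=\rho^\flat$:
\begin{align*}
\mathcal R&\lesssim Gr+\eta\|\tD u\|+G^{1/2}\sum_{k\ge-5}\|\Delta_ku\|,\\
\|\Delta_0u\|&\lesssim\|w\|+\min(G,G^{1/2})\,r+\eta\|\tD u\|,\\
\|D\Delta_0\rho\|&\lesssim\|\tD u\|+Gr.
\end{align*}

Let $I=[t_0,t_1]$ satisfy $\int_IG\le\epsilon^2\le1$. Define, at level $j$,
\[
\mathsf a_j:=\sup_I\|\Delta_0\rho\|,\qquad\mathsf b_j:=\sup_I\|w\|+\bigl\|\,\|\Delta_0u\|\,\bigr\|_{L^1\cap L^2(I)},\qquad\mathsf x_j^0:=(\|\Delta_0\rho\|+\|w\|)(t_0),
\]
and let $\mathsf x_j=\mathsf a_j+\mathsf b_j$. Since $\|\cdot\|\le n\|\cdot\|_\infty$, \eqref{crude} shows that $(\mathsf x_j)$ is bounded.

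If $k\ge0$ and $f$ has spectrum in $\{|\xi|\lesssim2^k\}$, then $\|\sup_{B(\cdot,2)}|f|\,\|\lesssim\|f(2^{-k}\cdot)\|$. To see this, write $f$ as its convolution with a Schwartz kernel at scale $2^{-k}$ and use Jensen's inequality on the $L^p$ part. By \eqref{weak}, for some $N'=N+O(1)\ge5$,
\[
r\le C_N\sum_{k\ge-N'}2^{-\beta k}\mathsf a_k.
\]
Moreover $\bigl\|\,\|\Delta_ku\|\,\bigr\|_{L^2(I)}\lesssim2^{-k\theta}\mathsf b_k$ for $k\ge-5$. Apply Lemma \ref{damp}, and integrate the second equation of \eqref{Dz} along the flow of $b$. At every level we obtain
\begin{align*}
\mathsf b_j&\le C\mathsf x_j^0+C2^{-\beta N}\sum_{|k-j|\le2}\mathsf b_k+C_N\epsilon\sum_{k\ge j-N'}2^{-\beta(k-j)}\mathsf x_k,\\
\mathsf a_j&\le C\mathsf x_j^0+C\sum_{|k-j|\le2}\mathsf b_k+C_N\epsilon\sum_{k\ge j-N'}2^{-\beta(k-j)}\mathsf x_k.
\end{align*}
Substituting the first line into the second gives $\mathsf x_j\le C\sum_{|k-j|\le2}\mathsf x_k^0+(\mathcal T\mathsf x)_j$, for a positive convolution operator $\mathcal T$. Choose $N$ large and then $\epsilon$ small. Then $\mathcal T$ has norm at most $1/2$ both on $\ell^\infty$ and on $\ell^1$ with weight $2^{j(s-d/p)}$. Iterate the inequality. The remainder tends to zero in $\ell^\infty$, so
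\[
\sum_j2^{j(s-d/p)}\mathsf x_j\lesssim_s\sum_j2^{j(s-d/p)}\mathsf x_j^0 .
\]
As $n\to\infty$, $\|\cdot\|$ increases to $\|\cdot\|_p$. A bounded number of intervals $I$ covers $[0,T]$, and the result follows.
\end{proof}

\subsection*{Step 6: Uniqueness and end of the proof}
Apply Proposition \ref{pers} with $(p,s)=(\infty,0)$ to an arbitrary solution. The right-hand side is finite by Lemma \ref{basic}(a). Thus $\rho(t)$ stays in some $\cA_{M'}$ and $u\in L^1_TZ$. By \eqref{comp}, the inequality $\omega_2(X(t),r)\le\int_0^t\omega_2(v,r)\,dt'$ and Gronwall's lemma, $v\in L_T^1Z$ as well. Proposition \ref{nonlin}, applied with the density $\rho(t)$ and $\xi=0$, gives
\[
\|v_t\|_{Y_{\rho_0}}\simeq\|L_\rho u\|_{Y_{\rho(t)}}\lesssim\|u\|_Z.
\]
If $\alpha<1$, we also have $\|v_t\|_\infty\lesssim\|v\|_\infty+\|\nabla v\|_\infty$. Hence $(\rho,u)(t)$ is admissible at every time.

On a short interval, $v$ lies in the ball of Step 4, so it coincides with the fixed point. Restarting at later times gives uniqueness. Suppose that $T^*<\infty$ and $\nabla u\in L^1(0,T^*;L^\infty)$. Then all these bounds hold up to $T^*$, $v(t)$ converges in $Y$, and $v\in L^2(0,T^*;L^\infty)$ as in Step 4. The solution reaches admissible data at $T^*$ and can be continued, a contradiction. This proves Theorem \ref{mainL} and Theorem \ref{main}(i).

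For $j\le0$, the momentum equation gives
\[
\|\phi_j*(\rho u(t)-\rho_0u_0)\|_\infty\lesssim2^{\beta j}\int_0^t\bigl(\|u\|_\infty^2+\|u\|_{W^{1,\infty}}\bigr)dt'.
\]
So Lemma \ref{basic}(d) applies at all times, and $\|U(t)\|_{\dot B^{1-\alpha}_{\infty,1}}\simeq\|v(t)\|_Y$ by \eqref{crude}. The bounds in (ii) now follow from Theorem \ref{mainL}, \eqref{comp} and Proposition \ref{pers}. Moreover, $v(t)$ has a limit in $Y$ as $t\to\infty$. That limit is zero, because $2^jy_j(v)\lesssim\|\nabla v\|_\infty\in L^1(\R_+)$.

For (iii), we compare $w$ with $\Delta_0U$ at each level. If $\alpha\ge1$, then
\[
w=\Delta_0(\rho u)-\tD(b\,\Delta_0\rho),\qquad\|b\|_\infty\lesssim\|U\|_{\dot B^{1-\alpha}_{\infty,1}}.
\]
If $\alpha<1$, Lemma \ref{freeze} with $\gamma=1-\alpha$ and \eqref{flat} give
\[
\|w-\rho^\flat\Delta_0u\|\lesssim[u]_{1-\alpha}\,r+\eta\|\tD u\|,
\]
and the last term is absorbed by iteration as in Step 5. In both cases the hypothesis of (iii) implies $\sum_j\mathsf n_j(0)<\infty$. Proposition \ref{pers} then gives $u\in L^1(I;\dot B^{s+1}_{p,1})$ and
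\[
\sum_j2^{js}\sup_I\bigl(\|\Delta_j\rho\|_p+2^{j(1-\alpha)}\|\Delta_jU\|_p\bigr)<\infty.
\]
Finally, in the equations for $\Delta_j\rho$ and $\Delta_jU$, every nonzero term contains a factor $\rho-S_{j-5}\rho$ or $u-S_{j-5}u$. By the bounds just proved, $\partial_t\Delta_j\rho$ and $\partial_t\Delta_jU$ belong to $L^1_{\rm loc}L^p$. Each block is therefore continuous in $L^p$, and the uniform summability gives continuity in time. Theorem \ref{main} is proved.\qed

\subsection*{Step 7: A comparison principle}
Write $a=(a_1,a')$ and $\bar a=(-a_1,a')$. The words even and odd refer to $a_1$. The next lemma uses an integrated form of the conservation law of \cite{DKRT,ST,LS}. A comparison principle for the primitive of the density appears in \cite{BKM} for a related scalar equation.

\begin{lem}\label{compar}
Let $(\rho_0,fe_1)$ be admissible, with $\rho_0$ smooth and even and $f\in L^1_{\rm loc}$ odd. Let $T<T^*$. Let $\uX=\mathrm{id}+\underline\xi=(\uX_1,a')$ be a smooth family of diffeomorphisms on $[0,T]$, equal to the identity at $t=0$ and outside a compact set, with $\uX_1$ odd. Assume that $\underline v=\partial_t\uX_1$ satisfies
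\[
\underline f(t):=\underline v(t)-\int_0^tA_{\underline\xi}\,\underline v\,dt'\le f\quad\text{on }\{a_1>0\}.
\]
Then $\rho(t,0)\le\rho_0(0)/\partial_1\uX_1(t,0)$ for $t\le T$.
\end{lem}

\begin{proof}
On short intervals, Propositions \ref{nonlin} and \ref{maxreg} give $\|v_i\|_{L^1Z}\lesssim\|v_i(0)\|_Y$ for each component. Hence $X=(X_1,a')$, and $X_1$ is odd by uniqueness. Observe that
\[
\int_0^t\delta v_1\,K(\delta X)\,dt'=\int_{\delta a_1}^{\delta X_1(t)}K(\varsigma,\delta a')\,d\varsigma,
\]
and likewise for $\uX$. Therefore the bounded Lipschitz function $W=\uX_1-X_1$ solves
\[
W_t-L^\cK_{\rho_0}W=\underline f-f,\qquad W(0)=0,\qquad\cK=\int_0^1K\bigl(s\,\delta\uX+(1-s)\delta X\bigr)ds.
\]
The maps $s\uX+(1-s)X$ are uniformly bi-Lipschitz, commute with the reflection and preserve $\{a_1>0\}$. Thus $\cK\simeq K(a-b)$, $\cK(\bar a,\bar b)=\cK(a,b)$, and $\cK(a,b)\ge\cK(a,\bar b)$ for $a_1,b_1>0$.

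Let $W^\pm$ be the odd extensions of the positive and negative parts of $W|_{\{a_1>0\}}$. Let $\chi$ be the sum of a cutoff for a unit ball and of its reflection. Test with $\psi=\chi^2W^+$. The source term is nonpositive, and
\[
\la\rho_0L^\cK_{\rho_0}W^-,\psi\ra=2\iint_{a_1,b_1>0}\bigl(\cK(a,b)-\cK(a,\bar b)\bigr)W^-(a)\psi(b)\rho_0(a)\rho_0(b)\ge0.
\]
Moreover $\delta W^+\delta\psi=|\delta(\chi W^+)|^2-W^+(a)W^+(b)|\delta\chi|^2$. Consequently,
\[
\frac d{dt}\int\rho_0\chi^2|W^+|^2\lesssim\sup_x\int_{B(x,1)}|W^+|^2.
\]
Integrate in time, take the supremum over the balls and apply Gronwall's lemma. We get $W^+=0$. Since $X(t)$ is $C^1$, it follows that $\partial_1X_1(t,0)\ge\partial_1\uX_1(t,0)$, which is the claim.
\end{proof}

\subsection*{Step 8: Proof of Theorem \ref{sharp}}
Fix a radially nonincreasing $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$.

\medskip\noindent\emph{Proof of (i).}
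Let $\rho_0=1$ and $0<\sigma\le1$. Implicit constants are independent of $\sigma$. For $0<s\le1$, set $\ell(s)=1-\log_2s$ and $\gamma(s)=\ell(s)^{-\sigma}$. The solution of $\dot r=-\gamma(r)r^{1-\alpha}$, $r(0)=1$, reaches $0$ at a finite time $T_0$. For $t<T_0$, define $x=\uX(t,a)$ by
\[
a'=x',\qquad a_1=x_1g(t,x),\qquad g(t,x):=1-\int_{r(t)}^1\gamma'(s)\zeta(x/s)\,ds.
\]
Put $R=\max(|x|,r)$. The function $g$ is radially nondecreasing. It equals $1$ if $R\ge1$, and $\gamma(R)\le g\le2\gamma(R)$ if $R<1$. The density and the Eulerian velocity of this motion are
\[
\underline\rho=\partial_1(x_1g)\ge g,\qquad\underline u=-x_1g_t/\underline\rho=x_1\gamma'(r)\gamma(r)r^{1-\alpha}\zeta(x/r)/\underline\rho.
\]
The function $Q:=\Lambda(x_1(1-g))$ vanishes at $t=0$ and satisfies
\[
Q_t+\underline u\,\partial_1Q=\Lambda(\underline\rho\,\underline u)-\underline u\,\Lambda\underline\rho=-L_{\underline\rho}\,\underline u.
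\]
Hence $\underline f=(\underline u+Q)\circ\uX$.

Let $x_1>0$. The smooth odd function $\Lambda(x_1\zeta)$ is at most $Cx_1$. It is nonpositive for $|x|\ge1$, since $K(x-y)\ge K(x-\bar y)$ when $y_1>0$. Thus $\underline f\le0$ if $R\ge1$. If $R<1$, then
\[
\underline f\lesssim x_1\gamma'(R)R^{1-\alpha}+x_1\int_R^1\gamma'(s)s^{-\alpha}ds\lesssim\frac{\sigma x_1\gamma(R)}{R^\alpha\ell(R)}\le\frac{\sigma a_1}{R^\alpha\ell(R)}.
\]
If $2^{-n}\le R<2^{1-n}$ and $\lambda_n:=2^nn^\sigma$, then $|(\lambda_na_1,2^na')|\le5$. So, for $C_0$ large, $\underline f\le f$ on $\{a_1>0\}$, where
\[
f(a):=C_0\sigma a_1\sum_{n\ge1}\frac{2^{n\alpha}}n\,\zeta\Bigl(\frac{\lambda_na_1}{10},\frac{2^na'}{10}\Bigr).
\]

This function is integrable and compactly supported, and it is bounded if $\alpha\le1$. Its $n$-th term $f_n$ has size $\sigma n^{-1}2^{n\alpha}\lambda_n^{-1}$ on a set of measure $O(n^{-\sigma}2^{-nd})$. Each derivative costs at most $\lambda_n$, and taking the primitive in $a_1$ gains $\lambda_n^{-1}$. Therefore
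\[
2^{j(d/p+1-\alpha)}\|\Delta_jf_n\|_p\lesssim\sigma\,n^{-1-\sigma\alpha+\sigma(d-1)/p}\min\bigl((2^j/\lambda_n)^{2-\alpha},\lambda_n/2^j\bigr).
\]
Since $\lambda_{n+1}\ge2\lambda_n$, we get $f\in\dot B^{1-\alpha}_{\infty,1}$. For $q>1$ and $2\sigma d\le1-1/q$, we also get $\|f\|_{\dot B^{d/p+1-\alpha}_{p,q}}\lesssim_q\sigma$ for all $p$.

By Lemma \ref{compar}, the solution with data $(1,fe_1)$ satisfies $\rho(t,0)\le\gamma(r(t))$ for $t<\min(T_0,T^*)$. This bound tends to $0$ as $t\to T_0$, so $T^*\le T_0$. It remains to take $\sigma$ small and to rescale by a large power of $2$.\qed

\medskip\noindent\emph{Proof of (ii).}
We let many weak layers of density amplify the strain at the origin, an idea reminiscent of \cite{BL}. Set
\[
\Phi=-e^{-|x|^2}-k\zeta(x-2e_2),\qquad\omega=(-\Delta)^{1-\alpha/2}\Phi.
\]
The two terms contribute to $\omega(0)$ with opposite signs, so we can choose $k>0$ such that $\omega(0)=0$. The Fourier transform gives
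\[
L_\omega x_1=x_1\Lambda\omega-\Lambda(x_1\omega)=c\,\partial_1\Phi\ge2cx_1e^{-|x|^2}\quad\text{for }x_1>0,\text{ with }c>0.
\]
For small $\nu$ and large $N$, put
\[
\Gamma=\sum_{n=0}^N\omega(2^n\cdot),\qquad\rho_0=1+\nu\Gamma,\qquad f=\nu a_1\zeta(a/2),\qquad r=2^{-N},\qquad|x|_r=(|x|^2+r^2)^{1/2}.
\]
As $\omega(0)=0$ and $|\nabla^m\omega|\lesssim\la x\ra^{-m-1}$, we have $|\nabla^m\Gamma|\lesssim|x|_r^{-m}$. As $2^{jd/p}\|\Delta_j\omega\|_p\lesssim2^{-|j|}$, we have
\begin{equation}\label{small}
\|\rho_0-1\|_\infty+\|\rho_0-1\|_{\dot B^{d/p}_{p,q}}\lesssim\nu N^{1/q}.
\end{equation}
Keeping only the term with $2^{-n}\simeq|x|_r$ gives
\begin{equation}\label{pos}
L_\Gamma x_1\gtrsim x_1|x|_r^{-\alpha}\quad\text{for }x_1>0,\ |x|\le2.
\end{equation}

Let $\kappa>0$ be a small constant. Define
\[
H(a)=a_1\zeta(a)|a|_r^{-\kappa\nu},\qquad\uX=\mathrm{id}+\lambda He_1,\qquad0\le\lambda\le\kappa r^{\kappa\nu}.
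\]
Fix $a\in B_1$ with $a_1>0$, and put $R=|a|_r$, $S=1+\lambda R^{-\kappa\nu}$ and $\epsilon=\kappa\nu+R^\beta$. For an even function $g$, write $g=O_R(\epsilon)$ if
\[
|\nabla^mg(x)|\lesssim_m\epsilon\,|x|_r^{-m}\bigl((|x|_r/R)^\beta+(R/|x|_r)^\beta\bigr)\quad\text{for all }m\text{ and }x,
\]
and $g=O(\epsilon)$ if this holds without the last factor. Then
\[
R^{\kappa\nu}H(x)=x_1(1+O_R(\epsilon)),\qquad\uX_1(x)=x_1(1+O(\kappa))=x_1(S+O_R(\epsilon)).
\]
For small $\kappa$, the map $\uX$ is a diffeomorphism, composition with $\uX^{-1}$ preserves both classes, and $\Gamma\circ\uX^{-1}=\Gamma+O(\kappa)$. With $\underline\rho=(\rho_0/\partial_1\uX_1)\circ\uX^{-1}$, it follows that
\[
S\underline\rho=1+\nu\Gamma+O_R(\epsilon),\qquad SR^{\kappa\nu}H\circ\uX^{-1}=x_1(1+O_R(\epsilon)).
\]

If $g_1,g_2=O_R(1)$ and $|x|_r\simeq R$, then
\[
|L_{g_1}(x_1g_2)(x)|=|x_1g_2\Lambda g_1-\Lambda(x_1g_1g_2)|\lesssim|x_1|R^{-\alpha},
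\]
where integrals at infinity are taken over balls centred at $0$. Indeed, $|\Lambda g_1(x)|\lesssim R^{-\alpha}$. The part of $\Lambda(x_1g_1g_2)$ due to a smooth truncation of the kernel to $|x-y|\le cR$ is odd in $x_1$, with gradient $O(R^{-\alpha})$. In the remaining part we pair $y$ with $\bar y$. The kernels differ by $O(|x_1||y_1|(R+|y|)^{-d-\alpha-2})$, and the integral converges because $2\beta<\min(\alpha,1)$.

Now use $L_1x_1=0$ and \eqref{pos}, and fix $\kappa$ small enough. We obtain
\[
A_{\lambda He_1}H(a)=L_{\underline\rho}(H\circ\uX^{-1})(\uX(a))\ge a_1R^{-\kappa\nu-\alpha}(c\nu-CR^\beta).
\]
For $|a|\ge1$ and $a_1>0$, we have $H(a)=0$, and the left-hand side is nonnegative by reflection.

Take $\lambda=\mu t^2$ for $0\le t\le\nu$, with $\mu=\nu^{2+3/\beta}$. Let $N$ be the largest integer such that $\mu\nu^22^{N\kappa\nu}\le\kappa$. On $\{a_1>0\}$ we have $\underline f\le0$ outside $B_1$, while in $B_1$
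\[
\underline f\le\mu a_1R^{-\kappa\nu}\bigl(2t+t^2R^{-\alpha}(CR^\beta-c\nu)\bigr).
\]
If $CR^\beta\ge c\nu/2$, the right-hand side is at most a multiple of $\mu\nu^{-3/\beta}a_1$. Otherwise it can be positive only when $R^\alpha\ge c\nu t/4$, and then $tR^{-\kappa\nu}\lesssim1$. In both cases $\underline f\le C\nu^2a_1\le f$ for small $\nu$.

If $T^*>\nu$, Lemma \ref{compar} gives
\[
\rho(\nu,0)\le(1+\mu\nu^2r^{-\kappa\nu})^{-1}\le(1+\kappa/2)^{-1}.
\]
Finally, $N\lesssim\nu^{-1}\log(1/\nu)$. Since $q>1$, the right-hand side of \eqref{small} tends to $0$ with $\nu$.\qed

\appendix
\section{Proofs of Corollary \ref{coro}, Lemmas \ref{basic} and \ref{damp}}

\begin{proof}[Proof of Corollary \ref{coro}]
The space $\dot B^1_{d,1}\subset\dot B^0_{\infty,1}$ is an algebra, and it acts by multiplication on $\dot B^{2-\alpha}_{d,1}\subset\dot B^{1-\alpha}_{\infty,1}$ \cite[Lemma 2.1]{DMPW}. If it contains $\rho-1$ and $\inf\rho>0$, then it contains $1/\rho-1$ \cite[Theorem 2.61]{BCD}. So $\rho_0u_0\in\dot B^{2-\alpha}_{d,1}$, and Theorem \ref{main} applies with $(p,s)=(d,1)$. The limit of $\rho$ at infinity remains $1$, since $S_j(\rho(t)-\rho_0)=-\int_0^tS_j\div(\rho u)\,dt'\to0$ as $j\to-\infty$. We recover $u$ as $\rho^{-1}(\rho u)$. For the last assertion, take $(p,s)=(d,2)$ and use $\nabla(\rho u)=\rho\nabla u+u\otimes\nabla\rho$ in both directions.
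\end{proof}

\begin{proof}[Proof of Lemma \ref{basic}]
(a) Let $\int\rho\psi=0$ and $|\psi|+|\nabla\psi|\lesssim\la x\ra^{-d-2}$. Put $m_n=\int\rho\chi_n\psi$ and $\vartheta_n=\chi_n/\int\rho\chi_n$. Then
\[
\psi=\sum_n(\chi_n\psi-m_n\vartheta_n)+\sum_nm_n(\vartheta_n-\vartheta_0),
\]
and $\vartheta_n-\vartheta_0$ is a sum of $O(\la n\ra)$ atoms. Hence $|\la\rho f,\psi\ra|\lesssim y_0(f)$. After translation and rescaling, every assertion in (a) is a case of this bound.

(b) For continuous $f$, telescoping the $F_kf$ gives
\begin{equation}\label{oscil}
y_j(f)\lesssim\sup_{|x-y|\le2^{-j}}|f(x)-f(y)|\lesssim\sum_{k\ge j}y_k(f).
\end{equation}
Thus $y_k\lesssim2^{-k\theta}(|f|_Y\|\nabla f\|_\infty)^{1/2}$, which gives the first claim. For the second, use $\sum_{k\le0}y_k\le\|f\|_Y$ and $\sum_{k>0}y_k\lesssim[f]_\theta$.

(c) Normalize $f$ so that $F_0f$ vanishes at the centre of the ball. By (a), the pairing of $\rho f$ with any $L^1$-normalized bump of scale $2^{-k}\le1$ near that ball is bounded by a multiple of
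\[
\sum_{0\le l\le k}y_l\lesssim(k+1)2^{k(\alpha-1)_+}|f|_Y.
\]
So $\rho f$ is locally in $B^{-s}_{\infty,\infty}$ for every $s>(\alpha-1)_+$, and hence locally in $H^{-s_0}$.

(d) If $\alpha<1$, the $F_kf$ converge uniformly as $k\to\infty$, so $f$ is continuous. The claim then follows from \eqref{oscil} and the characterization of Besov norms by differences.

Let $\alpha\ge1$. Integration by parts gives
\[
y_j\lesssim\sum_k\min(1,2^{j-k})\|\Delta_k(\rho f)\|_\infty,
\]
which bounds $\|f\|_Y$ if $\alpha>1$. If $\alpha=1$, note that a $j$-atom satisfies $|\int\psi|\lesssim c_j(\rho)$, by \eqref{const}. Subtracting a multiple of a translate of $\phi_j$, we get the summable bound
\[
y_j\lesssim\sum_k2^{-|j-k|}\|\Delta_k(\rho f)\|_\infty+c_j(\rho)\|\rho f\|_\infty.
\]
Conversely, (a) gives $\|F_jf\|_\infty\lesssim\sum_{k\le j}y_k\lesssim2^{j(\alpha-1)}\|f\|_Y$ and $\|\Delta_j(\rho f)\|_\infty\lesssim y_j+\|F_jf\|_\infty\|\Delta_j\rho\|_\infty$. Summing in $j$ concludes the proof.
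\end{proof}

\begin{proof}[Proof of Lemma \ref{damp}]
Fix $(t,x)$. Let $x(s)$ be the trajectory of $b$ with $x(t)=x$, and put $\varrho_s=\varrho(s,x(s))$. Let $\psi_s$ be the kernel of $\exp(-(\int_s^t\varrho_{s'}ds')\Lambda)\tD$. Its symbol is supported in a fixed annulus. Hence every Schwartz seminorm of $\psi_s$ and $\Lambda\psi_s$ is $O(e^{-c(t-s)})$.

Set $J(s)=\int z(s,x(s)+y)\psi_s(y)\,dy$, so that $J(t)=\tD z(t,x)$. With all functions evaluated at $x(s)+y$,
\begin{align*}
J'(s)={}&\int(z_t+b\cdot\nabla z+\varrho\Lambda z^\flat)\psi_s+\int\bigl(b(s,x(s))-b\bigr)\cdot\nabla z\,\psi_s\\
&+\int(\varrho_s-\varrho)\Lambda z^\flat\,\psi_s+\varrho_s\int(z-z^\flat)\Lambda\psi_s.
\end{align*}
Integrate the second term by parts and take the norm in $x$. The maps $x\mapsto x(s)$ have Jacobians bounded above and below, and $\|\Lambda z^\flat\|\lesssim\|z^\flat\|$. Minkowski's inequality gives
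\[
\|\tD z(t)\|\lesssim e^{-c(t-t_0)}\|\tD z(t_0)\|+\int_{t_0}^te^{-c(t-s)}\mathcal R(s)\,ds,
\]
and the lemma follows.
\end{proof}

\end{document}
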